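\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pr}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A characterization of the obstacles that block no monotone bistable reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, the smooth compact obstacles around which all monotone bistable reaction-diffusion systems propagate completely. They are exactly the obstacles that cast no shadow when they are lit by a suitable converging convex wave front. This class contains the star-shaped and the directionally convex obstacles, and the sufficiency part is new even for scalar equations. Every other obstacle blocks a two-component system with equal diffusion rates, a polynomial nonlinearity and three equilibria. For simply connected planar obstacles, we reduce the condition to three explicit inequalities on the tangent angle of the boundary. We also exhibit an obstacle that blocks a system but no scalar equation. Finally, we give an application to two competing species.
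\end{abstract}

\section{Introduction}
We consider the reaction-diffusion system
\begin{equation}\label{sys}
\begin{cases}
u_t=D\Delta u+F(u),&x\in\Omega=\R^N\setminus K,\\
\nu\cdot\nabla u=\bm0,&x\in\p\Omega,
\end{cases}
\end{equation}
where $u=(u_1,\dots,u_m)$, $m\ge1$ and $N\ge2$. The obstacle $K$ is the closure of a nonempty bounded open set with $C^\infty$ boundary. It may have several components, but $\Omega$ is assumed to be connected. The outer unit normal of $\Omega$ is $\nu$, and that of $K$ is $n=-\nu$.

We write $\bm0=(0,\dots,0)$ and $\bm1=(1,\dots,1)$. For vectors, $\le$ and $\ll$ denote the weak and the strict inequality in every component. Order intervals, minima and positive parts $u^+$ are also taken componentwise. The geodesic distance in $\Ob$ is $d_\Omega$, the open ball of center $p$ and radius $r$ is $B(p,r)$, and we set $B_r=B(0,r)$ and $\Omega_r=\Omega\cap B_r$.

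Let $\mathcal M$ be the class of all pairs $(D,F)$, with any $m\ge1$, having the following properties.
\begin{itemize}
\item[(A1)] $D=\operatorname{diag}(D_1,\dots,D_m)$ with all $D_i>0$.
\item[(A2)] $F\in C^1([\bm0,\bm1],\R^m)$ vanishes at $\bm0$ and $\bm1$, and the eigenvalues of $F'(\bm0)$ and $F'(\bm1)$ have negative real parts.
\item[(A3)] $F'(\bm0)Q_0\ll\bm0$ and $F'(\bm1)Q_1\ll\bm0$ for some vectors $Q_0,Q_1\gg\bm0$.
\item[(A4)] $\p F_i/\p u_j\ge0$ on $[\bm0,\bm1]$ whenever $i\ne j$.
\item[(A5)] There is a planar front $\Phi(x_1+ct)$ with $c>0$, that is,
\[
D\Phi''-c\Phi'+F(\Phi)=\bm0,\qquad \Phi'\gg\bm0,\qquad\Phi(-\infty)=\bm0,\qquad\Phi(+\infty)=\bm1.
\]
\end{itemize}
Conditions (A1)--(A4) describe the monotone bistable systems studied by Yan and Sheng \cite{YS}. Condition (A5) says that $\bm1$ invades $\bm0$ in free space. The class includes the scalar bistable equations with $\int_0^1F>0$. All solutions below take values in $[\bm0,\bm1]$. They are either classical on $\R\times\Ob$, or continuous on some $[t_0,\infty)\times\Ob$ and classical for $t>t_0$.

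The study of bistable fronts around an obstacle goes back to Berestycki, Hamel and Matano \cite{BHM}. For $m=1$ they constructed an entire solution emanating from the planar front. They showed that it converges locally, as $t\to+\infty$, to a solution of
\begin{equation}\label{stat}
D\Delta u+F(u)=\bm0\ \text{ in }\Omega,\qquad\nu\cdot\nabla u=\bm0\ \text{ on }\p\Omega,\qquad u(x)\to\bm1\ \text{ as }|x|\to\infty .
\end{equation}
They proved that \eqref{stat} has only the solution $\bm1$ if $K$ is star-shaped or directionally convex with respect to a hyperplane, and that a cavity with a narrow entrance can produce other solutions. For a fixed scalar nonlinearity, Bouhours \cite{Bo} extended the uniqueness to small $C^{2,\alpha}$ perturbations of these two kinds of obstacles, and Guo, Hamel and Sheng \cite{GHS} obtained it for large dilations of any obstacle. In both results the admissible obstacles depend on the nonlinearity. Yan and Sheng \cite{YS} carried the theory of \cite{BHM} over to systems. They showed that the planar front is recovered behind $K$ if the propagation is complete, and they verified completeness for the same two kinds of obstacles.

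To our knowledge, these two conditions have remained the only geometric ones known to ensure complete propagation whatever the nonlinearity. In the related setting of perforated walls, the authors of \cite{BHM2} expect complete invasion well beyond directional convexity. For nonlocal equations, the question of the optimal geometric assumption is raised in \cite{BC}.

The purpose of this paper is to find the optimal condition for the class $\mathcal M$. We need two definitions.

\begin{defi}\label{dcomp}
A solution $u$ of \eqref{sys} is invading if, for all $\vp,r>0$, there are a time $t$ and a ball $B(p,r)\subset\Omega$ on which $u(t,\cdot)\ge(1-\vp)\bm1$. A system propagates completely around $K$ if every invading solution tends to $\bm1$ locally uniformly in $\Ob$ as $t\to+\infty$. Otherwise we say that $K$ blocks the system.
\end{defi}

Solutions emanating from a planar front are invading. So are all transition fronts connecting $\bm0$ and $\bm1$, and all solutions of \eqref{stat}.

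\begin{defi}\label{dill}
The obstacle $K$ is illuminable if there is a compact convex set $\mathcal C$, containing $K$ in its interior, such that every $x\in\Ob\cap\mathcal C$ is joined to $\p\mathcal C$ by a straight segment in $\Ob$ of length $d_\Omega(x,\p\mathcal C)$.
\end{defi}

In other words, a wave that starts from $\p\mathcal C$ and moves inward reaches each point first along a straight ray, and never by bending around $K$. Smooth illumination conditions of this kind were introduced for the wave equation by Bloom and Kazarinoff \cite{BK} and Liu \cite{Liu}. Here $\mathcal C$ need not be smooth, rays may graze $K$, and several rays may end at the same point.

Our main result is the following.

\begin{theo}\label{t1}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $K$ is illuminable.
\item[\rm(ii)] Every system in $\mathcal M$ propagates completely around $K$.
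\item[\rm(iii)] For every system in $\mathcal M$, the only solution of \eqref{stat} is $u\equiv\bm1$.
\end{itemize}
\end{theo}

The necessity of (i) holds in a stronger form. Two components with equal diffusion rates suffice, and the blocking is robust.

\begin{theo}\label{t2}
Suppose that $K$ is not illuminable, and let $\vp\in(0,1)$ and $R>0$. Then there is $(I,F)\in\mathcal M$ with $m=2$ such that:
\begin{itemize}
\item[\rm(a)] $F$ is a polynomial, its off-diagonal derivatives are positive on $[\bm0,\bm1]$, and its zeros in $[\bm0,\bm1]$ are $\bm0$, $\bm1$ and one saddle point;
\item[\rm(b)] for some $\eta,R'>0$, every solution with $u(t_0,\cdot)\le\eta\bm1$ in $\Omega_{R'}$ satisfies $u_1\le\vp$ in $[t_0,\infty)\times\Omega_R$.
\end{itemize}
Property {\rm(b)} remains true for all systems in $\mathcal M$ that are sufficiently close to $(I,F)$ in the uniform norm.
\end{theo}

\begin{rem}{\rm
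By (b), an entire solution emanating from the planar front satisfies $u_1\le\vp$ in $\Omega_R$ at all times. The front of this system is explicit, see \eqref{front}. It satisfies the additional bounds imposed in \cite{YS}, and by (a) it is unique up to shifts \cite[Chapter 3]{VVV}. Thus Theorem \ref{t1} also holds with $\mathcal M$ replaced by the class of systems considered in \cite{YS}.}
\end{rem}

In the plane the condition can be read off from the boundary. Suppose that $\p K$ is a Jordan curve $\gamma(s)$ of length $\ell$ in $\R^2=\mathbb C$, parametrized counterclockwise by arc length $s\in\R$. Write $n(\gamma(s))=e^{i\alpha(s)}$ with $\alpha$ continuous, so that $\alpha(s+\ell)=\alpha(s)+2\pi$ and $\alpha'$ is the curvature. The angles through which the tangent turns back after and before $s$ are
\[
\beta_+(s)=\max_{s'\ge s}\big(\alpha(s)-\alpha(s')\big),\qquad
\beta_-(s)=\max_{s'\le s}\big(\alpha(s')-\alpha(s)\big).
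\]
These functions are nonnegative, continuous and $\ell$-periodic, and they have the same maximum.

\begin{theo}\label{t3}
Such a planar obstacle blocks no system in $\mathcal M$ if and only if
\begin{equation}\label{planar}
\max\beta_+\le\pi,\qquad\int_0^\ell\cos\beta_+\,ds\ge0,\qquad\int_0^\ell\cos\beta_-\,ds\ge0 .
\end{equation}
If $K$ has an axis of symmetry, the first inequality implies the other two.
\end{theo}

The first inequality is Kaplan's condition of close-to-convexity \cite{Ka}, whose link with families of non-crossing half-lines is classical \cite{BL}. Note that \eqref{planar} holds whenever the tangent never turns back by more than a right angle.

The last theorem gives examples in all dimensions.

\begin{theo}\label{t4}
\begin{itemize}
\item[\rm(a)] Let $Z$ be a nonempty closed convex set whose interior, possibly empty, lies in $K$, and let $\pi_Z$ be the projection onto $Z$. If $[\pi_Zx,x]\subset K$ for all $x\in K$, then $K$ is illuminable. This covers star-shaped obstacles, directionally convex obstacles, and any union of two disjoint convex obstacles.
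\item[\rm(b)] Let $p_0,\dots,p_N$ be affinely independent. For small $r>0$, every obstacle that lies in $\bigcup_jB(p_j,r)$ and meets each of these balls blocks some system in $\mathcal M$.
\item[\rm(c)] There is an obstacle diffeomorphic to a ball that blocks a two-component system in $\mathcal M$, but no scalar equation in $\mathcal M$.
\end{itemize}
\end{theo}

By (c), the answer for scalar equations alone is different. We do not characterize the obstacles for that subclass, or for one fixed system.

The sufficiency in Theorem \ref{t1} uses the sliding idea of \cite{BHM}. The new point is that the arrival time of a wave without shadow is, up to sign, locally convex, even when rays graze the obstacle. The necessity rests on an alternative. We solve
\[
\Delta w=A\big||\nabla w|-1\big|+\lambda
\]
with Neumann conditions, the constant $\lambda$ being unknown. If $\lambda\ge0$ for large $A$, the gradient flow of $w$ expands volume, and its orbits converge to the required straight rays. If $\lambda<0$, we turn $w$ into a supersolution of two coupled Nagumo equations. The coupling is modelled on the penalized systems by which Evans and Friedman \cite{EF} approximate Bellman equations.

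Section \ref{s2} collects geometric lemmas and a one-dimensional subsolution. Section \ref{s3} treats illuminable obstacles. Section \ref{s4} treats the others and completes the proofs of Theorems \ref{t1} and \ref{t2}. Theorems \ref{t3} and \ref{t4} are proved in Section \ref{s5}, and Section \ref{s6} contains the application.

\section{Preliminaries}\label{s2}
We assume that $0\in K\subset B_L$. For $R\ge L$ the set $\Omega_R$ is smooth and connected. We fix a smooth compactly supported function $\zeta\le0$ on $\Ob$ with $n\cdot\nabla\zeta=1$ on $\p\Omega$. We use freely the comparison principle for \eqref{sys}, the standard parabolic estimates, and the continuous dependence of solutions on their initial data for locally uniform convergence.

Let $\varrho$ be the signed distance to $\p\Omega$, positive in $\Omega$. It is smooth near $\p\Omega$, and this has two consequences.
\begin{itemize}
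\item[(G1)] $d_\Omega(x,y)\le|x-y|+C|x-y|^3$ for $x,y\in\Ob$ with $|x-y|$ small.
\item[(G2)] Let $z\in\Ob$ and $\xi\in\R^N$, with $\xi\cdot n(z)>0$ if $z\in\p\Omega$. For small $\delta>0$, one has $y+t\xi'\in\Ob$ whenever $y\in\Ob$, $|y-z|\le2\delta$, $|\xi'-\xi|\le\delta$ and $0\le t\le\delta$.
\end{itemize}
For (G1), note that $\varrho\ge-C|x-y|^2$ on $[x,y]$, and project this segment onto $\Ob$. The local Lipschitz constant of the projection is at most $1+C\max(-\varrho,0)$. Property (G2) is clear for $z\in\Omega$, and for $z\in\p\Omega$ it holds because $\xi'\cdot\nabla\varrho>0$ near $z$. We shall also use the elementary inequality
\begin{equation}\label{elem}
|\delta e+v|\le\delta+e\cdot v+\frac{|v|^2}{2\delta}\qquad(|e|=1,\ \delta>0).
\end{equation}

Call $\varphi:\Ob\to\R$ a \emph{phase} if it is $1$-Lipschitz for $d_\Omega$ and, for every $x\in\Ob$, the set
\[
E(x)=\{e\in\mathbb S^{N-1}:\ x+te\in\Ob\text{ and }\varphi(x+te)=\varphi(x)+t\text{ for all }t\ge0\}
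\]
is nonempty. The corresponding half-lines are the \emph{rays} of $\varphi$. By compactness of the sphere, a $1$-Lipschitz function is a phase as soon as, for each $T>0$, such a segment of length $T$ starts from every point of a dense subset of $\Omega$.

\begin{lem}\label{lphase}
$K$ is illuminable if and only if there is a phase.
\end{lem}
\begin{pr}
Let $\mathcal C$ be as in Definition \ref{dill}. Put $\varphi=-d_\Omega(\cdot,\p\mathcal C)$ in $\mathcal C$ and $\varphi=\dist(\cdot,\mathcal C)$ outside. This function is $1$-Lipschitz for $d_\Omega$, and the outer normal half-lines of $\mathcal C$ are rays. Let $x\in\Ob$ be interior to $\mathcal C$ and let $[x,y]$ be the segment given by the definition. Along it $\varphi$ grows at unit rate. For $x'\in[x,y)$ near $y$, the ball $B(x',|x'-y|)$ misses $K$, and hence lies in $\mathcal C$. So $y-x$ is an outer normal of $\mathcal C$ at $y$, and the segment extends to a ray.

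Conversely, let $\varphi$ be a phase. If $R$ is so large that $|x|-R<\varphi$ on $\overline{\Omega_L}$, then $\max(\varphi,|x|-R)$ is again a phase. We may thus assume that $\varphi\to+\infty$ at infinity. Take $M>\max_{\p\Omega}\varphi$ and $\mathcal C=K\cup\{\varphi\le M\}$. This set is compact, $K$ lies in its interior, and $\p\mathcal C=\{\varphi=M\}$. A ray from $x\in\Ob\cap\mathcal C$ reaches $\p\mathcal C$ after the length $M-\varphi(x)\le d_\Omega(x,\p\mathcal C)$.

It remains to see that $\mathcal C$ is convex. Let $x\notin\mathcal C$ and $e\in E(x)$. The segment from $x+te$ to a nearest point of $\mathcal C$ lies in $\Ob$, so $\dist(x+te,\mathcal C)\ge\varphi(x)+t-M$. Letting $t\to\infty$, we find that $\mathcal C$ misses the half-space $\{y:e\cdot(y-x)>M-\varphi(x)\}$, which contains $x$.
\end{pr}

\begin{lem}\label{lconv}
Let $\varphi$ be a phase, $x\in\Ob$ and $e\in E(x)$.
\begin{itemize}
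\item[\rm(a)] $E(x+te)=\{e\}$ for $t>0$.
\item[\rm(b)] If $x\in\p\Omega$, then $e\cdot n(x)\ge0$ and $\varphi(x+hn(x))\ge\varphi(x)-O(h^2)$ as $h\downarrow0$.
\item[\rm(c)] $\varphi$ is locally convex in $\Omega$. If $x\in\Omega$, then $\varphi(y)\ge\varphi(x)+e\cdot(y-x)$ for $y$ near $x$.
\end{itemize}
\end{lem}
\begin{pr}
(a) Let $y=x+te$ and $e'\in E(y)$. By (G1),
$2h=\varphi(y+he')-\varphi(y-he)\le h|e+e'|+O(h^3)$. Hence $e'=e$.

(b) The ray stays in $\Ob$, so $e\cdot n\ge0$. By (G2), the segment $[x+hn,x+\delta e]$ lies in $\Ob$ for a fixed small $\delta$ and all small $h$. Then \eqref{elem} gives
\[
\varphi(x+hn)\ge\varphi(x)+\delta-|\delta e-hn|\ge\varphi(x)-\frac{h^2}{2\delta}.
\]

(c) {\it Step 1: semiconvexity.} Let $B$ be a ball of radius $r$ whose double lies in $\Omega$. For $x,y\in B$ and $e\in E(x)$,
\begin{equation}\label{semi}
\varphi(y)\ge\varphi(x)+r-|x+re-y|\ge\varphi(x)+e\cdot(y-x)-\frac{|y-x|^2}{2r}.
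\end{equation}
Thus $\varphi+|\cdot|^2/(2r)$ is convex in $B$, and $e+x/r$ is a subgradient of it at $x$. We apply Alexandrov's theorem, in the form that also expands the subgradients \cite[Theorem 14.25]{Vi}. For almost every $x\in\Omega$ we have $E(x)=\{e\}$, and there is a symmetric matrix $X$ such that, as $v\to0$,
\begin{equation}\label{alex}
\varphi(x+v)=\varphi(x)+e\cdot v+\tfrac12Xv\cdot v+o(|v|^2),\qquad
e'=e+Xv+o(|v|)\ \text{ for }e'\in E(x+v).
\end{equation}
The singular part of the Hessian of a semiconvex function is nonnegative. So local convexity follows once $X\ge0$ at all such points, and the last assertion of (c) then follows from \eqref{semi}.

{\it Step 2: there is no focal point.} By (a), $Xe=0$. Suppose that $Xv=-v/\tau$ with $|v|=1$ and $\tau>0$. Then $v\perp e$. Put $z=x+\tau e$. If $z\in\Omega$, let $\xi=v$. If $z\in\p\Omega$, choose the sign of $v$ so that $v\cdot n(z)\ge0$, and let $\xi=v+n(z)$. In both cases $\xi\cdot v\ge1$, and (G2) holds with some $\delta\in(0,\tau)$.

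For small $h>0$ choose $e_h\in E(x+hv)$ and put $z_h=x+hv+\tau e_h$. By \eqref{alex},
\[
e_h=e-hv/\tau+o(h),\qquad z_h=z+o(h).
\]
Moreover, $\varphi(z_h)-\varphi(z)=\varphi(x+hv)-\varphi(x)$ and $e\cdot(z_h-z)=-\tau|e_h-e|^2/2$. Both quantities equal $-h^2/(2\tau)+o(h^2)$, so that
\begin{equation}\label{second}
\varphi(z)-\varphi(z_h)=e\cdot(z-z_h)+o(h^2).
\end{equation}
Fix $\eta>0$ and let $y_h=z+\eta h\xi$. Both $y_h-z$ and $y_h-z_h$ are of the form $\eta h(\xi+o(1))$. Applying (G2) to points of the two rays, we see that the segments $[z_h-\delta e_h,y_h]$ and $[y_h,z+\delta e]$ lie in $\Ob$ for small $h$. The increase of $\varphi$ along this broken line is at most its length. By \eqref{elem},
\[
2\delta+\varphi(z)-\varphi(z_h)\le2\delta+(e_h-e)\cdot(y_h-z_h)+e\cdot(z-z_h)+\frac{\eta^2h^2|\xi|^2}{\delta}+o(h^2).
\]
We use \eqref{second}, divide by $h^2$ and let $h\to0$. This gives $0\le-\eta/\tau+\eta^2|\xi|^2/\delta$, which is false for small $\eta$.
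\end{pr}

In the rest of this section and in Section \ref{s3} we fix $(D,F)\in\mathcal M$. As in \cite{YS}, we perturb the front in a direction that interpolates between $Q_0$ and $Q_1$.

\begin{lem}\label{lV}
For every small $\delta>0$ there are $S,\kappa>0$ and a nondecreasing $V\in C^2(\R,\R^m)$, with bounded first and second derivatives, such that $V\ll\bm0$ on $(-\infty,-S]$, $V=\bm1-\delta Q_1$ on $[S,\infty)$, and
\begin{equation}\label{Vsub}
D_iV_i''+F_i(V^+)\ge\kappa\qquad\text{wherever }V_i\ge0 .
\end{equation}
\end{lem}
\begin{pr}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $Q=(1-\chi)Q_0+\chi Q_1$ and $Y=\Phi-\delta Q$. For small $\delta$ the function $Y$ is increasing, and
\begin{equation}\label{Yeq}
D_iY_i''+F_i(Y^+)=c\Phi_i'-\delta D_i(Q'')_i+F_i(Y^+)-F_i(\Phi).
\end{equation}
By (A3), there is $\mu>0$ such that $F'(u)Q_0\le-\mu\bm1$ for $u$ near $\bm0$, and $F'(u)Q_1\le-\mu\bm1$ for $u$ near $\bm1$. Choose $C>1$, independent of small $\delta$, so that the segment $[Y^+(s),\Phi(s)]$ lies in the first neighborhood for $s\le-C$ and in the second for $s\ge C$.

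Let $|s|\ge C$ and $Y_i(s)\ge0$. Then $\Phi-Y^+\le\delta Q$, with equality in the $i$-th component. By (A4) and the mean value theorem, $F_i(\Phi)-F_i(Y^+)\le-\mu\delta$. So \eqref{Yeq} is at least $\mu\delta$. For $|s|\le C$ it equals $c\Phi_i'+O(\delta)$, which is also at least $\mu\delta$ if $\delta$ is small.

Now set $V(s)=Y(s)+\chi(s-S+1)(\bm1-\Phi(s))$ with $S>2$. On $[S-1,\infty)$ we have $V'=(1-\chi)\Phi'+\chi'(\bm1-\Phi)\ge\bm0$. Since $\Phi',\Phi''\to\bm0$ at infinity, $V-Y\to\bm0$ in $C^2(\R)$ as $S\to\infty$. For large $S$ the two functions differ only where $Y\gg\bm0$, and the lemma holds with $\kappa=\mu\delta/2$.
\end{pr}

\begin{lem}\label{lcontact}
Given $V$, there is $\vp_0>0$ with the following property. Let $u$ be a solution, let $t_*$ be later than its initial time, and let $x_*\in\Omega$. Let $l$ be smooth near $(t_*,x_*)$ for $t\le t_*$, with $|\nabla l|=1$, $|l_t|\le\vp_0$ and $|\Delta l|\le\vp_0$ at $(t_*,x_*)$. If $0\le\vp\le\vp_0$ and
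\[
W:=V(l)+\vp\zeta\bm1\le u\quad\text{near }(t_*,x_*)\text{ for }t\le t_*,
\]
then $W(t_*,x_*)\ll u(t_*,x_*)$.
\end{lem}
\begin{pr}
Suppose that $W_i=u_i$ at $(t_*,x_*)$. At this point $V_i(l)\ge0$ because $\zeta\le0$, and $F_i(u)\ge F_i(W^+)$ by (A4). Hence
\[
0=\p_tu_i-D_i\Delta u_i-F_i(u)\le\p_tW_i-D_i\Delta W_i-F_i(W^+)\le-\kappa+C\vp_0,
\]
where $C$ depends only on $V$, $\zeta$, $D$ and $F$. It suffices to take $\vp_0<\kappa/C$.
\end{pr}

\section{Complete propagation around illuminable obstacles}\label{s3}
We first show that an invading solution surrounds the obstacle, whatever its shape.

\begin{lem}\label{lball}
For every small $\delta>0$ there is $r_\delta>0$ with the following property. Suppose that $|p_0|\ge L+r_\delta$ and that a solution satisfies $u(t_0,\cdot)\gg\bm1-\delta Q_1$ in $B(p_0,r_\delta)$. Then:
\begin{itemize}
\item[\rm(a)] $u(t,p_0)\gg\bm1-\delta Q_1$ for all $t\ge t_0$;
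\item[\rm(b)] for each $R\ge L+r_\delta$ there is $T$ such that $u\gg\bm1-\delta Q_1$ on $[T,\infty)\times\p B_R$.
\end{itemize}
In particular, {\rm(b)} holds for every invading solution.
\end{lem}
\begin{pr}
Put $r=S+N/\vp_0$ and $r_\delta=r+S$. Let $p(t)$, $t\ge t_0$, be a piecewise smooth path in $\{|p|\ge L+r_\delta\}$ with $p(t_0)=p_0$ and $|p'|\le\vp_0$. We claim that
\[
W(t,x):=V\big(r-|x-p(t)|\big)\ll u(t,x)\qquad\text{for }t\ge t_0,\ x\in\Ob .
\]
This holds for $t=t_0$, and also where $|x-p(t)|\ge r_\delta$. If it fails, there is a first contact point $(t_*,x_*)$, and $x_*\in\Omega$. If $|x_*-p(t_*)|\ge r-S$, Lemma \ref{lcontact} applies with $l=r-|x-p(t)|$. Otherwise $W=\bm1-\delta Q_1$ near this point, and the lemma applies with any affine function $l$ of unit slope such that $l(x_*)>S$. The claim follows.

Thus $u(t,p(t))\gg\bm1-\delta Q_1$. The constant path gives (a). For (b), move $p$ to an arbitrary point of $\p B_R$ and leave it there. Since $N\ge2$, this can be done in a uniformly bounded time. Finally, the center of a large ball contained in $\Omega$ is far from $0\in K$, so invading solutions satisfy the hypothesis.
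\end{pr}

\begin{lem}\label{lequiv}
A system in $\mathcal M$ propagates completely around $K$ if and only if $\bm1$ is the only solution of \eqref{stat}.
\end{lem}
\begin{pr}
Solutions of \eqref{stat} are invading, which gives one implication. Conversely, let $u$ be invading and put $v(x)=\liminf_{t\to\infty}u(t,x)$, componentwise. By gradient estimates $v$ is Lipschitz. By Lemma \ref{lball}(b), $v\to\bm1$ at infinity.

Let $\mathcal S_t$ be the solution operator of \eqref{sys}. Given $t>0$, $x$ and $i$, choose $s_k\to\infty$ so that $u_i(s_k+t,x)\to v_i(x)$ and $u(s_k,\cdot)$ converges locally uniformly to some $w\ge v$. Then $v_i(x)=(\mathcal S_tw)_i(x)\ge(\mathcal S_tv)_i(x)$. Hence $\mathcal S_tv$ is nonincreasing in $t$, and it converges to a stationary solution $u_\infty\le v$. By Lemma \ref{lball}(a), $u_\infty$ solves \eqref{stat}. If this forces $u_\infty\equiv\bm1$, then $v\equiv\bm1$, and $u\to\bm1$ locally uniformly by equicontinuity.
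\end{pr}

\begin{prop}\label{psuff}
If $K$ is illuminable, every system in $\mathcal M$ propagates completely around $K$.
\end{prop}
\begin{pr}
Let $\varphi$ be a phase and $u$ an invading solution. Fix a small $\delta$, a radius $R\ge L+r_\delta$ and $\vp\in(0,\vp_0]$. Take $T$ from Lemma \ref{lball}(b), and define on $[T,\infty)\times\overline{\Omega_R}$
\[
W(t,x)=V\big(\varphi(x)+\vp t-\tau\big)+\vp\zeta(x)\bm1,
\]
with $\tau$ so large that $W(T,\cdot)\ll\bm0$. We claim that $W\ll u$. Otherwise there is a first contact point $(t_*,x_*)$, say in the $i$-th component.

This point is not on $\p B_R$, because $W\le\bm1-\delta Q_1\ll u$ there. If $x_*\in\Omega$, we replace $\varphi$ by its affine minorant from Lemma \ref{lconv}(c). Since $V$ is nondecreasing, this contradicts Lemma \ref{lcontact}. If $x_*\in\p\Omega$, then Lemma \ref{lconv}(b) and the boundary condition give
\[
(W_i-u_i)(t_*,x_*+hn)\ge\vp h-o(h)>0
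\]
for small $h>0$, which is impossible as well. This proves the claim.

Consequently $u\ge\bm1-\delta Q_1+\vp\zeta\bm1$ in $\overline{\Omega_R}$ for large $t$. As $\delta$ and $\vp$ are arbitrarily small and $R$ is arbitrarily large, the proof is finished.
\end{pr}

\section{Blocking by obstacles that are not illuminable}\label{s4}
\subsection{An alternative between phases and barriers}
Call $\psi\in C^2(\Ob)$ a \emph{barrier} if $\psi-2|x|$ is constant outside a compact set and
\begin{equation}\label{barrier}
n\cdot\nabla\psi<0\ \text{ on }\p\Omega,\qquad\Delta\psi<0\ \text{ at every point of }\Ob\text{ where }|\nabla\psi|=1 .
\end{equation}
We shall prove that a barrier exists whenever a phase does not. Both objects come from the following problem.

\begin{lem}\label{lerg}
For $A>0$ and $R\ge L$ there are $\lambda\in\R$ and $w\in C^2(\overline{\Omega_R})$ such that
\begin{equation}\label{erg}
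\Delta w=A\big||\nabla w|-1\big|+\lambda\ \text{ in }\Omega_R,\qquad n\cdot\nabla w=0\ \text{ on }\p\Omega,\qquad\p_rw=2\ \text{ on }\p B_R .
\end{equation}
\end{lem}
\begin{pr}
For $v\in C^1(\overline{\Omega_R})$, let $\mathcal Tv$ be the solution with zero mean of $\Delta w=A||\nabla v|-1|+\lambda$ under these boundary conditions. Here $\lambda$ is determined by the divergence theorem. By $W^{2,p}$ estimates with $p>N$, the map $\mathcal T$ is continuous and compact on $C^1(\overline{\Omega_R})$. By Schaefer's theorem, it has a fixed point if the solutions of $w=s\mathcal Tw$, $0\le s\le1$, are bounded in $C^1$.

Suppose they are not. Divide an unbounded sequence of solutions by their norms and pass to a limit. We obtain $\hat w$ with zero mean and unit $C^1$ norm such that
\[
\Delta\hat w=sA|\nabla\hat w|+\hat\lambda
\]
for some $s\in[0,1]$ and $\hat\lambda\in\R$, with homogeneous Neumann conditions. By Schauder estimates $\hat w\in C^2(\overline{\Omega_R})$. The equation reads $\Delta\hat w-b\cdot\nabla\hat w=\hat\lambda$ with $b$ bounded. Whatever the sign of $\hat\lambda$, the strong maximum principle and Hopf's lemma show that $\hat w$ is constant. So $\hat w=0$, a contradiction. The fixed point is of class $C^2(\overline{\Omega_R})$, again by Schauder estimates.
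\end{pr}

\begin{prop}\label{palt}
If there is no barrier, then there is a phase.
\end{prop}
\begin{pr}
We divide the proof into four steps.

{\it Step 1: $\lambda\ge0$ in \eqref{erg}.} Suppose that $\lambda<0$. Then $\Delta w<0$ wherever $|\nabla w|=1$. Extend $w$ as a $C^2$ function to a thin shell $R\le|x|\le R+h$ on which $\p_rw>1$. Take $C$ with $2|x|+C\ge w$ on this shell, and a smooth nondecreasing function $\chi(|x|)$ that passes from $0$ to $1$ inside it. The function
\[
\psi_0=(1-\chi)w+\chi\,(2|x|+C)
\]
belongs to $C^2(\Ob)$ and satisfies $\p_r\psi_0>1$ for $|x|\ge R$. It therefore has the second property in \eqref{barrier}. By compactness, so does $\psi_0-\vp\zeta$ for small $\vp>0$. This function is a barrier, contrary to the assumption.

{\it Step 2: a limit function.} For integers $k>L$, let $w_k$ solve \eqref{erg} with $R=k$ and $A=2k|\p B_k|$, normalized to have zero mean on $\Omega_L$. By Step 1 and integration of the equation,
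\begin{equation}\label{L1}
\Delta w_k\ge0,\qquad\int_{\Omega_k}\big||\nabla w_k|-1\big|\,dx\le\frac1k .
\end{equation}
By the Poincar\'e inequality and Rellich's theorem, a subsequence converges to a function $\varphi$, almost everywhere and in $L^1(\Omega_R)$ for every $R$. By \eqref{L1}, $|\nabla\varphi|\le1$ in the sense of distributions. Hence $\varphi$ has a representative on $\Ob$ that is $1$-Lipschitz for $d_\Omega$.

{\it Step 3: limits of gradient lines.} Fix $R\ge L$ and $T>0$. Put $R'=R+T+1$ and let $k>R'$. For $x\in\Omega_R$, let $\gamma_k$ solve
\[
\gamma_k'=\nabla w_k(\gamma_k),\qquad\gamma_k(0)=x,
\]
and let $\tau_k=\tau_k(x)$ be the minimum of $T$ and its exit time from $B_{R'}$. The field $\nabla w_k$ is of class $C^1$ and tangent to $\p\Omega$, so $\gamma_k$ does not reach $\p\Omega$. The flow is injective, and its Jacobian is $\exp\int_0^t\Delta w_k(\gamma_k)\ge1$. Therefore, for every measurable $h\ge0$,
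\begin{equation}\label{dens}
\int_{\Omega_R}\int_0^{\tau_k}h(\gamma_k(t))\,dt\,dx\le T\int_{\Omega_{R'}}h\,dx .
\end{equation}
First take $h=||\nabla w_k|-1|+|w_k-\varphi|$. Along a subsequence, for almost every $x\in\Omega_R$,
\begin{equation}\label{good1}
w_k(x)\to\varphi(x),\qquad\int_0^{\tau_k}\Big(\big||\gamma_k'|-1\big|+|w_k-\varphi|(\gamma_k)\Big)dt\to0 .
\end{equation}
Next take the locally integrable function $h=\dist(\cdot,K)^{-1/2}$. By Fatou's lemma, for almost every $x$ there is a further subsequence, depending on $x$, along which
\begin{equation}\label{good2}
\sup_k\int_0^{\tau_k}\dist(\gamma_k(t),K)^{-1/2}\,dt<\infty .
\end{equation}

Fix such a point $x$. By \eqref{good1}, $|\gamma_k(t)-\gamma_k(s)|\le|t-s|+o(1)$ on $[0,\tau_k]$. So $\tau_k=T$ for large $k$, and a subsequence converges uniformly to a $1$-Lipschitz curve $\gamma:[0,T]\to\Ob$. Furthermore,
\[
w_k(\gamma_k(t))-w_k(x)=\int_0^t|\gamma_k'|^2\ge\int_0^t\big(2|\gamma_k'|-1\big)\longrightarrow t,
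\]
while $w_k\circ\gamma_k\to\varphi\circ\gamma$ in $L^1(0,T)$. Thus $\varphi(\gamma(t))\ge\varphi(x)+t$ for all $t$. Since $\varphi$ and $\gamma$ are $1$-Lipschitz,
\begin{equation}\label{geod}
\varphi(\gamma(t))=\varphi(x)+t,\qquad d_\Omega(\gamma(s),\gamma(t))=|t-s| .
\end{equation}

{\it Step 4: the limit curve is straight.} By \eqref{geod} and (G1), $|\gamma(t+h)-\gamma(t-h)|\ge2h-Ch^3$ for small $h$. The parallelogram identity gives
\[
|\gamma(t+h)+\gamma(t-h)-2\gamma(t)|^2\le4h^2-(2h-Ch^3)^2\le4Ch^4 .
\]
Hence $\gamma\in W^{2,\infty}(0,T)$. By \eqref{geod}, $\gamma$ is locally affine on the open set $\{t\in(0,T):\gamma(t)\in\Omega\}$. By \eqref{good2} and Fatou's lemma, this set has full measure. So $\gamma''=0$, and $\gamma$ is a segment of length $T$ along which $\varphi$ grows at unit rate. Such a segment starts from almost every point of $\Omega_R$. Since $R$ and $T$ are arbitrary, $\varphi$ is a phase.
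\end{pr}

\subsection{Proofs of Theorems \ref{t2} and \ref{t1}}
\begin{pr}[Proof of Theorem \ref{t2}]
By Lemma \ref{lphase} and Proposition \ref{palt}, there is a barrier $\psi$. We shall compose it with a front whose first component is convex and whose second component is concave over a long interval. Convexity is favorable where $|\nabla\psi|<1$, and concavity where $|\nabla\psi|>1$. The coupling takes care of the remaining component.

{\it Step 1: choice of parameters.} Put $q=|\nabla\psi|^2-1$. Outside a compact set $q=3$. Moreover, $\Delta\psi$ is bounded, and it is negative where $q=0$. So there are $c\in(0,1)$ and $A>1$ such that $\Delta\psi+3c\le A|q|/2$ on $\Ob$. With $\beta=c/(2A)$, it follows that for all $a\in[1/2,1]$
\begin{equation}\label{two}
\Delta\psi+c+Aaq\le-c\ \text{ if }q\le\beta,\qquad
\Delta\psi+c-Aaq\le-c\ \text{ if }q\ge-\beta .
\end{equation}
Define
\[
\sigma(s)=\frac1{1+e^{-As}},\qquad f(v)=2A^2v(1-v)(v-\theta),\qquad\theta=\frac12-\frac c{2A}\in\Big(0,\frac12\Big).
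\]
Then $\sigma''-c\sigma'+f(\sigma)=0$. For any $C^2$ function $w$,
\begin{equation}\label{Nw}
\Delta\sigma(w)+f(\sigma(w))=\sigma'(w)\,\mathcal N[w],\qquad
\mathcal N[w]=\Delta w+c-A\tanh\Big(\frac{Aw}2\Big)\big(|\nabla w|^2-1\big).
\end{equation}
For $M>0$ put $k=e^{2AM}$ and $\theta_k=k\theta/(1-\theta+k\theta)\in(\theta,1)$. We fix $M$ so large that $f'<0$ on $[\theta_k,\infty)$ and
\begin{equation}\label{M}
\psi+M\ge2\ \text{ on }\Ob,\qquad\psi-M\le-3\ \text{ on }\{q\le\beta\},\qquad\sigma(\psi-M+1)\le\frac\vp2\ \text{ on }\Omega_R .
\end{equation}

{\it Step 2: a family of systems.} Let $g(u)=u_2(1-u_1)-ku_1(1-u_2)$. On $[\bm0,\bm1]$ one has $|g|\le k$, $\p_1g\le-1$ and $\p_2g\ge1$. For a nondecreasing $H\in C^1([-2k,2k])$ with $H(0)=0$, define
\[
F^H(u)=\Big(f(u_1)-H(-g(u)),\ f(u_2)-H(g(u))\Big).
\]
Condition (A4) holds, with strict inequalities if $H'>0$. Also
\[
(F^H)'(\bm0)=f'(0)I+H'(0)\begin{pmatrix}-k&1\\k&-1\end{pmatrix},\qquad
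(F^H)'(\bm1)=f'(1)I+H'(0)\begin{pmatrix}-1&k\\1&-k\end{pmatrix}.
\]
Since $f'(0),f'(1)<0$, conditions (A2) and (A3) hold with $Q_0=(1,k)$ and $Q_1=(k,1)$. Finally,
\begin{equation}\label{sign}
g(\sigma(s_1),\sigma(s_2))=(1-\sigma(s_1))(1-\sigma(s_2))\big(e^{As_2}-e^{A(s_1+2M)}\big).
\end{equation}
Hence $g$ vanishes along
\begin{equation}\label{front}
\Phi(s)=\big(\sigma(s-M),\sigma(s+M)\big),
\end{equation}
which is therefore a front of speed $c$. Thus $(I,F^H)\in\mathcal M$ for every such $H$.

Let $F^0$ correspond to $H_0(s)=\Lambda(s^+)^2$. We find its zeros in $[\bm0,\bm1]$ for large $\Lambda$.
\begin{itemize}
\item If $g=0$, both coordinates belong to $\{0,\theta,1\}$. Since $k>1$, $u$ is $\bm0$ or $\bm1$.
\item If $g<0$, then $f(u_2)=0$, $u_2\ne1$ and $f(u_1)=\Lambda g^2>0$. So $u_2\le\theta<u_1$, and $g\le g(\theta,\theta)<0$. This is impossible once $\Lambda g(\theta,\theta)^2>\max_{[0,1]}f$.
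\item If $g>0$, then $u_1\in\{0,\theta\}$ and $f(u_2)=\Lambda g^2>0$, so $u_2>\theta$. For $u_1=0$ we have $g=u_2$, which is impossible once $\Lambda\theta^2>\max_{[0,1]}f$. For $u_1=\theta$, the condition $g>0$ means $u_2>\theta_k$. On $[\theta_k,1]$ the function $f(u_2)-\Lambda g(\theta,u_2)^2$ has negative derivative and changes sign.
\end{itemize}
So there is exactly one further zero. The Jacobian there is triangular, with diagonal entries $f'(\theta)>0$ and a negative number. All three zeros are hyperbolic.

{\it Step 3: construction of a supersolution.} Choose a smooth function $\omega:\Ob\to[-1,1]$ equal to $1$ on $\{q\ge\beta\}$ and to $-1$ on $\{q\le-\beta\}$. It is constant outside a compact set. Put
\[
w_1=\psi-M+\delta\omega,\qquad w_2=\psi+M,\qquad z=(\sigma(w_1),\sigma(w_2)).
\]
We fix $\delta\in(0,1)$ so small that $n\cdot\nabla w_1<0$ on $\p\Omega$ and
\[
|\Delta w_1-\Delta\psi|+A\big||\nabla w_1|^2-|\nabla\psi|^2\big|\le c/2\quad\text{on }\Ob .
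\]
The sets $Z_1=\{q\ge\beta,\ w_1\le2\}$ and $Z_2=\{q\le-\beta\}$ are compact.

Outside $Z_1$, either $q<\beta$, and then $w_1\le-2$ by \eqref{M}, or $q\ge\beta$ and $w_1>2$. Since $\tanh1>1/2$, the two inequalities in \eqref{two} give $\mathcal N[w_1]\le-c/2$ in these two cases. Outside $Z_2$, the second inequality in \eqref{two} and $w_2\ge2$ give $\mathcal N[w_2]\le-c$. Therefore
\begin{equation}\label{off}
\Delta z_i+f(z_i)<0\quad\text{on }\Ob\setminus Z_i,\qquad i=1,2 .
\end{equation}
By \eqref{sign}, $g(z)<0$ on $Z_1$ and $g(z)>0$ on $Z_2$. So the term containing $H_0$ in $F_i^0(z)$ tends to $-\infty$ uniformly on $Z_i$ as $\Lambda\to\infty$, and it is nonpositive everywhere. We fix $\Lambda$, large enough also for Step 2, such that
\[
\Delta z_i+F_i^0(z)<0\quad\text{on }\Ob,\qquad i=1,2 .
\]

Take a closed ball containing $Z_1\cup Z_2$, outside which $z\gg\theta_k\bm1$. For $\eta\in(0,\vp/2)$ put $\bar u=\min(z+\eta\bm1,\bm1)$. If $\eta$ is small, then $\Delta z_i+F_i^0(\bar u)<0$ on this ball. Outside the ball, at points where $z_i+\eta\le1$, we have $F_i^0(\bar u)\le f(z_i+\eta)\le f(z_i)$, and \eqref{off} applies. We have shown that, for $D=I$ and $F=F^0$,
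\begin{equation}\label{super}
D_i\Delta z_i+F_i(\bar u)<0\quad\text{on the compact set }\{z_i+\eta\le1\},\qquad i=1,2 .
\end{equation}

{\it Step 4: conclusion.} By compactness, \eqref{super} is stable under small uniform perturbations of $(D,F)$. Choose a polynomial $H$ that is close to $H_0$ in $C^1([-2k,2k])$, with $H(0)=0$ and $H'>0$ on this interval. Then $(I,F^H)$ satisfies \eqref{super}, and so do all nearby systems. It also satisfies (a), because the three zeros of $F^0$ are hyperbolic and $\bm0,\bm1$ remain zeros.

It remains to derive (b) from \eqref{super} and (A4). Take $R'\ge L$ such that $z+\eta\bm1\gg\bm1$ for $|x|\ge R'$. If $u(t_0,\cdot)\le\eta\bm1$ in $\Omega_{R'}$, then $u(t_0,\cdot)\ll z+\eta\bm1$ on $\Ob$. Suppose that this inequality fails later. Then there is a first contact point $(t_*,x_*)$, at which $u_i=z_i+\eta\le1$ for some $i$. The point $x_*$ is not on $\p\Omega$, because there $n\cdot\nabla(z_i-u_i)<0$. So $x_*\in\Omega$, and since $u\le\bar u$,
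\[
0\le\p_tu_i=D_i\Delta u_i+F_i(u)\le D_i\Delta z_i+F_i(\bar u)<0\quad\text{at }(t_*,x_*).
\]
This is absurd. Hence $u\ll z+\eta\bm1$ for all $t\ge t_0$, and \eqref{M} gives $u_1\le\vp$ in $\Omega_R$.
\end{pr}

\begin{pr}[Proof of Theorem \ref{t1}]
Statements (ii) and (iii) are equivalent by Lemma \ref{lequiv}, and (i) implies (ii) by Proposition \ref{psuff}. If (i) fails, apply Theorem \ref{t2} with $\vp=1/2$ and $R=L$. Take a continuous initial datum equal to $\bm0$ in $\Omega_{R'}$ and to $\bm1$ outside a larger ball. The solution is invading but does not tend to $\bm1$, so (ii) fails.
\end{pr}

\section{Some geometrical criteria and examples}\label{s5}
\begin{pr}[Proof of Theorem \ref{t3}]
Call $\vartheta:\R\to\R$ \emph{admissible} if it is nondecreasing, $\vartheta(s+\ell)=\vartheta(s)+2\pi$ and $|\vartheta-\alpha|\le\pi/2$. Put
\[
\mathcal I(\vartheta)=\int_0^\ell\sin(\vartheta-\alpha)\,ds .
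\]
Since $\gamma'=ie^{i\alpha}$, the integrand is the scalar product $e^{i\vartheta}\cdot\gamma'$. We first show that a phase exists if and only if $\mathcal I(\vartheta)=0$ for some admissible $\vartheta$.

{\it Step 1: from a phase to an angle.} Let $\varphi$ be a phase. Choose $e^{i\vartheta(s)}\in E(\gamma(s))$ periodically in $s$. By Lemma \ref{lconv}(b), we can take $|\vartheta-\alpha|\le\pi/2$.

Let $s<s'$ be close, and let $\omega$ be the argument of $\gamma(s')-\gamma(s)$ that is close to $\alpha(s)+\pi/2$. Near $\gamma(s)$, the set $\Ob$ is the region above a graph over the tangent line. The ray from $\gamma(s)$ cannot pass below $\gamma(s')$, and the ray from $\gamma(s')$ cannot pass below $\gamma(s)$. This means that
\[
\vartheta(s)\le\omega\le\vartheta(s')+\pi .
\]
If $\vartheta(s')<\vartheta(s)$, this interval has length less than $\pi$. Hence $\gamma(s')-\gamma(s)=te^{i\vartheta(s)}-t'e^{i\vartheta(s')}$ with $t,t'\ge0$ not both zero. The two rays then meet, with different directions, at a point which is not the origin of both. This contradicts Lemma \ref{lconv}(a). So $\vartheta$ is admissible.

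Let $e\in E(x)$ and let $y\in\Ob$ be near $x$. Using (G1) and \eqref{elem} with $t=|y-x|^{1/2}$, we get
\[
\varphi(y)\ge\varphi(x)+t-d_\Omega(y,x+te)\ge\varphi(x)+e\cdot(y-x)-O(|y-x|^{3/2}).
\]
Thus the derivative of the periodic Lipschitz function $\varphi\circ\gamma$ equals $\sin(\vartheta-\alpha)$ wherever it exists. It follows that $\mathcal I(\vartheta)=0$.

{\it Step 2: from an angle to a phase.} Let $\vartheta$ be admissible with $\mathcal I(\vartheta)=0$. Fill the jumps of its graph with vertical segments, and parametrize the resulting curve as $(S(\xi),\Theta(\xi))$ with $S+\Theta=\xi$. The functions $S$ and $\Theta$ are Lipschitz and nondecreasing, and $|\Theta-\alpha(S)|\le\pi/2$. Moreover, $\Theta=\vartheta(S)$ almost everywhere on $\{S'\ne0\}$. On the half-cylinder $t\ge0$, $\xi\in\R/(\ell+2\pi)\mathbb Z$, define
\[
P(t,\xi)=\gamma(S)+te^{i\Theta},\qquad r(t,\xi)=t+\int_0^{S}\sin(\vartheta-\alpha)\,ds .
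\]
The function $r$ is single-valued because $\mathcal I(\vartheta)=0$. The map $P$ is proper and locally Lipschitz. Almost everywhere,
\[
dr=e^{i\Theta}\cdot dP,\qquad J:=\det(\p_tP,\p_\xi P)=S'\cos(\Theta-\alpha(S))+t\Theta'\ge0 .
\]
The degree of $P$ at $y\notin\p K$ is the winding number of $P(t,\cdot)$ about $y$ for large $t$, minus that of $\gamma$. It equals $1$ in $\Omega$ and $0$ in the interior of $K$. By the area and degree formulas for Lipschitz maps, almost every point of $\Omega$ has exactly one preimage, and almost every point of $K$ has none.

For almost every $y\in\Omega$, let $\varphi(y)$ and $b(y)$ be the values of $r$ and $e^{i\Theta}$ at its preimage. The function $\varphi$ is locally bounded. For a smooth $1$-form $\mu$ with compact support in $\Omega$, change of variables and Stokes' formula give
\[
\int_\Omega\varphi\,d\mu=\int r\,P^*d\mu=-\int dr\wedge P^*\mu=-\int_\Omega(b\cdot dy)\wedge\mu .
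\]
So $\nabla\varphi=b$, and $\varphi$ has a representative on $\Ob$ that is $1$-Lipschitz for $d_\Omega$. By the area formula, $P\in\Omega$ and $\varphi\circ P=r$ almost everywhere on $\{J>0\}$. For almost every $\xi$, the function $J(\cdot,\xi)$ is either identically zero or positive on $(0,\infty)$. By Fubini's theorem and continuity, $P(\cdot,\xi)$ is a ray of $\varphi$ for almost every $\xi$ of the second kind. These rays cover almost all of $\Omega$, so $\varphi$ is a phase.

{\it Step 3: extremal angles.} The functions
\[
\vartheta_+(s)=\min_{s'\ge s}\alpha(s')+\frac\pi2=\alpha-\beta_++\frac\pi2,\qquad
\vartheta_-(s)=\max_{s'\le s}\alpha(s')-\frac\pi2=\alpha+\beta_--\frac\pi2
\]
are nondecreasing, and every admissible $\vartheta$ satisfies $\vartheta_-\le\vartheta\le\vartheta_+$. If an admissible angle exists, then $\vartheta_+\ge\alpha-\pi/2$, that is, $\beta_+\le\pi$. Conversely, if $\max\beta_+\le\pi$, then $\vartheta_\pm$ and their convex combinations are admissible. On admissible angles $\mathcal I$ is nondecreasing and continuous. Its range is therefore the interval between
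\[
\mathcal I(\vartheta_-)=-\int_0^\ell\cos\beta_-\,ds\qquad\text{and}\qquad\mathcal I(\vartheta_+)=\int_0^\ell\cos\beta_+\,ds .
\]
With Lemma \ref{lphase} and Theorem \ref{t1}, this proves the criterion \eqref{planar}.

A reflection exchanges $\beta_+$ and $\beta_-$. For a symmetric obstacle the two integrals are thus equal. If $\max\beta_+\le\pi$, their sum is $\mathcal I(\vartheta_+)-\mathcal I(\vartheta_-)\ge0$, so both are nonnegative.
\end{pr}

\begin{pr}[Proof of Theorem \ref{t4}]
(a) Let $x\in\Omega\setminus Z$. All points of the half-line $x+t(x-\pi_Zx)$, $t\ge0$, have the projection $\pi_Zx$. None of them lies in $K$, since otherwise $x\in K$. The function $\dist(\cdot,Z)$ grows at unit rate along this half-line, and $\Omega\setminus Z$ is dense in $\Omega$. So $\dist(\cdot,Z)$ is a phase.

Star-shaped obstacles correspond to a point $Z$, and directionally convex ones to a hyperplane. For two disjoint convex obstacles $K_1$ and $K_2$, let $Z=[p_1,p_2]$ be a shortest segment joining them, with $p_j\in K_j$. Then $\pi_Z=p_j$ on $K_j$, and the hypothesis holds.

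(b) Otherwise there are obstacles $K_k$ of this kind, with radii $r_k\to0$, which have phases $\varphi_k$. Let $b$ be the barycenter of the points $p_j$, and normalize $\varphi_k(b)=0$. A subsequence converges locally uniformly in $\R^N\setminus\{p_0,\dots,p_N\}$. Since $N\ge2$, the limit extends to a $1$-Lipschitz function $\varphi$ on $\R^N$. Limits of rays of $\varphi_k$ are half-lines $x+te$ along which $\varphi$ grows at unit rate. For such a half-line and any $y\in\R^N$,
\begin{equation}\label{buse}
\varphi(y)\ge\lim_{t\to\infty}\big(\varphi(x)+t-|x+te-y|\big)=\varphi(x)+e\cdot(y-x).
\end{equation}
Maximize $y\cdot(b-p_j)$ over $K_k\cap B(p_j,r_k)$. At a maximum point the normal $n$ has the direction of $b-p_j$. By Lemma \ref{lconv}(b), in the limit we obtain a half-line from $p_j$ with $e\cdot(b-p_j)\ge0$. So \eqref{buse} gives $\varphi(b)\ge\varphi(p_j)$ for every $j$. There is also a limiting half-line from $b$. Its direction satisfies $e\cdot(p_j-b)>0$ for some $j$, by affine independence. Then \eqref{buse} gives $\varphi(p_j)>\varphi(b)$, a contradiction.

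(c) Let $\mathcal Jx=(-x_2,x_1,0,\dots,0)$ and $e_1=(1,0,\dots,0)$. Choose $h_k\in C^\infty(\mathbb S^{N-1},[-1,0])$ with $h_k(e_1)=-1$ and $h_k(y)=0$ for $|y-e_1|\ge1/k$. Put
\[
K_k=\{0\}\cup\big\{e^{s(I+\mathcal J)}y:\ y\in\mathbb S^{N-1},\ s\le h_k(y)\big\}.
\]
This is a ball with a thin spiral notch. The field $X(x)=x+\mathcal Jx$ satisfies $X\cdot n>0$ on $\p K_k$.

The set $B_1\setminus K_k$ contains $x_0=e^{-(I+\mathcal J)/2}e_1$. It lies within distance $1/k$ of the spiral arc $\{e^{s(I+\mathcal J)}e_1:-1\le s\le0\}$, which contains no segment. Hence, for large $k$, no half-line from $x_0$ stays in $\overline{\R^N\setminus K_k}$. Fix such a $k$ and let $K=K_k$. There is no phase, so $K$ blocks a two-component system by Theorem \ref{t2}.

Now let $m=1$ and $G(u)=\int_u^1F$. Multiplying the equation in (A5) by $\Phi'$ gives
\[
G(\Phi(s))=\frac D2\Phi'(s)^2+c\int_s^\infty(\Phi')^2 .
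\]
Thus $G>0$ on $[0,1)$. Let $u$ solve \eqref{stat}. Since $F'(1)<0$, both $1-u$ and $\nabla u$ decay exponentially. Put $\mathcal E=\frac D2|\nabla u|^2+G(u)$. As $\mathcal J$ is skew-symmetric, we have the Pohozaev-type identity
\[
\operatorname{div}\big(\mathcal EX-D(X\cdot\nabla u)\nabla u\big)=\frac{N-2}2D|\nabla u|^2+NG(u).
\]
Integrating it over $\Omega$ yields
\[
\int_\Omega\Big(\frac{N-2}2D|\nabla u|^2+NG(u)\Big)dx=-\int_{\p\Omega}\mathcal E\,X\cdot n\le0 .
\]
So $u\equiv1$. By Lemma \ref{lequiv}, $K$ blocks no scalar equation in $\mathcal M$.
\end{pr}

\section{Application}\label{s6}
As in \cite{YS}, we illustrate the results with the Lotka-Volterra competition system
\begin{equation}\label{LV}
\begin{cases}
\p_tv_1=\Delta v_1+v_1(1-v_1-k_1v_2),\\
\p_tv_2=d\Delta v_2+rv_2(1-v_2-k_2v_1),
\end{cases}
\end{equation}
in $\Omega$, with Neumann conditions, where $d,r>0$ and $k_1,k_2>1$. In the variables $u=(v_1,1-v_2)$, conditions (A1)--(A4) hold with $Q_0=(1,2k_2)$ and $Q_1=(2k_1,1)$. A monotone planar front exists by \cite{Kan}. Assume that its speed is positive, so that the first species invades in free space.

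Suppose that $K$ is illuminable. For instance, $K$ may consist of two disjoint convex bodies in any relative position, or be a planar obstacle satisfying \eqref{planar}. Consider a continuous initial datum with values in $[0,1]^2$ that tends uniformly to $(1,0)$ as $x_1\to+\infty$. By Theorem \ref{t1},
\[
(v_1,v_2)(t,\cdot)\to(1,0)\quad\text{locally uniformly in }\Ob\text{ as }t\to+\infty .
\]
So the obstacle offers no refuge to the second species, whatever its size and whatever the parameters giving a positive speed. The complete propagation hypothesis in the recovery theorem \cite[Theorem 1.3]{YS} is therefore satisfied for all these obstacles. The blocking systems of Theorem \ref{t2} are not of the form \eqref{LV}, and we do not claim the converse within this family.

\end{document}
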